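\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\ord}{ord}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\PP{\mathbf{P}}
\def\KK{\mathcal{K}}

\title{A short proof of the uniformity of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Caporaso, Harris and Mazur. Suppose that the Strong Lang Conjecture (Conjecture~\ref{SLC} below) holds. Then each genus $g\ge 2$ has a bound $N(g)$ such that, over any number field $K$, the curves of genus $g$ with more than $N(g)$ rational points fall into finitely many $K$-isomorphism classes.\footnote{A proof of the conjecture is claimed in the recent preprint \cite{O}, which we know only through \cite[Theorem 2.1]{D}. We keep the conjecture as a hypothesis.}

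The argument of \cite{CHM1} gives finiteness up to isomorphism over $\overline K$. It rests on the Correlation Theorem, which is proved by showing that fiber powers of a stable family have canonical singularities and then descending pluricanonical forms to a quotient by a finite group. Twists are dealt with in \cite{CHM2}. That proof uses the Correlation Theorem, an equivariant version of it due to Ascher and Turchet \cite{AT}, an analysis of level structures, and the additivity theorem for fibrations with base and fiber of general type. One could instead start from Abramovich's fibered power theorem \cite{A}, whose proof also uses canonical singularities, descent to quotients and additivity.

None of these results is needed here. We prove directly that the inverse image in $M_{g,n}$ of any subvariety of $M_g$ is of general type for large $n$. This inverse image is dominated by the $n$th fiber power of a stable family. The singularities of the fiber power cost at most a simple pole, because $dz\wedge dz=0$. The ramification of the map to $M_{g,n}$ is bounded by that of the single map with $n=1$. One inequality between divisors absorbs both losses. Apart from resolution of singularities and the basic properties of big divisors, the geometric argument quotes only the standard facts about moduli of curves listed in Section~\ref{mod}. It occupies Section~\ref{geom}, and the theorem is deduced in Section~\ref{arith}.

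Several ideas come from earlier work. The strategy of applying Lang's conjecture to fiber powers is that of \cite{CHM1}. So is Lemma~\ref{big}, which we reprove by the classical Wronskian argument going back to Arakelov. The device of sharing a fixed loss among the $n$ factors is used in \cite{CHM1}, by Pacelli \cite[\S4]{P}, and in \cite[\S2]{A} and \cite[\S3]{AT}. Discarding contracted divisors when descending bigness also appears in \cite[\S2]{A}. Section~\ref{arith} is a condensed form of the induction in \cite{CHM1,CHM2}. What this note adds is the observation that the two elementary Lemmas~\ref{ram} and~\ref{pole} can replace all the results named in the previous paragraph.

\section{Moduli Spaces}\label{mod}

The genus $g\ge2$ is fixed throughout. Varieties are irreducible, and are taken over $\C$ unless another field is named. Number fields are regarded as subfields of $\C$.

\begin{itemize}
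\item ({\bf Pointed curves}) Let $M_g$ be the coarse moduli space of smooth projective curves of genus $g$, and $M_{g,n}$ that of such curves with $n$ distinct ordered points. They are quasi-projective varieties defined over $\Q$. For a closed subvariety $S\subset M_g$, let $S_n\subset M_{g,n}$ be its reduced inverse image.

\item ({\bf Rigid points}) As in \cite{CHM2}, a point of a curve is {\bf rigid} if the identity is the only geometric automorphism fixing it. On a smooth curve of genus $g$, all but finitely many points are rigid. In a family the rigid points form an open set, since the automorphism scheme is finite and unramified over the base \cite[Theorem 1.11]{DM}. Write $M^*\subset M_{g,1}$ for the locus where the marked point is rigid.

\begin{lemma}\label{descent}
Two $n$-pointed curves over a number field $K$ which have the same image in $M_{g,n}$, and whose first marked points are rigid, are isomorphic over $K$.
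\end{lemma}

\begin{proof}
There is an isomorphism of pointed curves over $\overline K$. By rigidity it is unique, so it is Galois invariant.
\end{proof}

\item ({\bf Stable curves}) We use two facts about the moduli space $\overline M_g$ of stable curves.
\begin{enumerate}
\item[(i)] There is a family of stable curves over a projective scheme whose moduli map to $\overline M_g$ is finite and surjective \cite[2.24]{dJ}.
\item[(ii)] If $\lambda$ is the Hodge class and $\delta$ the boundary class, then $12\lambda-\delta$ is ample on $\overline M_g$ \cite[\S5]{M}.
\end{enumerate}

\item ({\bf The family attached to a subvariety}) Let $S\subset M_g$ be a closed subvariety, with closure $\overline S\subset\overline M_g$. In the scheme of (i), choose a component of the inverse image of $\overline S$ that dominates $\overline S$, and resolve its singularities. This gives a family of stable curves
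$$f:X\longrightarrow T$$
with smooth general fiber, where $T$ is a smooth projective variety and $T\to\overline S$ is surjective and generically finite. Put $\omega=\omega_{X/T}$.

Sending a point $x$ of a smooth fiber $X_t$ to $[X_t,x]$ defines a rational map from $X$ to $M_{g,1}$. It is generically finite onto its image, and so is unramified on a dense open set. We can therefore choose an effective Cartier divisor $Z\subset X$ and an integer $d\ge 1$ such that:
\begin{enumerate}
\item[(a)] $Z$ contains all singular fibers and all points that are not rigid;
\item[(b)] the map $\phi:X\setminus Z\to M_{g,1}$ is locally injective in the classical topology, and its fibers have at most $d$ points.
\end{enumerate}
These choices are made once, and will serve for every $n$.
\end{itemize}

\section{A Correlation Theorem for Pointed Curves}\label{geom}

This section is unconditional. Its aim is the following statement.

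\begin{proposition}\label{gt}
For every closed subvariety $S\subset M_g$ and all sufficiently large $n$, $S_n$ is a variety of general type.
\end{proposition}

{\bf Remarks:}
\begin{enumerate}
\item The statement is contained in \cite[Theorem 0.1]{A}; only the proof is at issue here.
\item It implies the Strengthened Correlation Theorem of \cite{CHM2}. Let $\mathcal C\to B$ be a family with $B\to M^*$ generically finite onto its image, and let $S$ be the closure of the image of $B$ in $M_g$. Then $\mathcal C^n_B$ has a dominant, generically finite rational map to $S_n$ if $\dim B=\dim S$, and to $S_{n+1}$ if $\dim B=\dim S+1$. So it is of general type for large $n$.
\end{enumerate}

We write line bundles additively. Recall from \cite[\S2.2]{L} that a Cartier divisor $G$ on a projective variety is {\it big} if some positive multiple of it is linearly equivalent to an ample divisor plus an effective one. If $G$ is big and $G'$ is any Cartier divisor, then $mG+G'$ is big for all large $m$, and is linearly equivalent to an effective divisor for some $m>0$.

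\begin{lemma}\label{big}
The line bundle $\omega$ is big on $X$.
\end{lemma}

The short deduction of this from (ii) is given in the Appendix (Section~\ref{app}).

\subsection{Fiber Powers}\label{fp}

Let $X^n$ be the $n$th fiber power of $X$ over $T$, with projections $p_i:X^n\to X$ and $\pi:X^n\to T$. It is a variety, being flat over $T$ with integral generic fiber. The tuples of distinct points on smooth fibers form an open subset which maps onto $S_n$, so $S_n$ is irreducible.

Let $V\subset X^n$ be the dense open set of tuples of distinct points none of which lies on $Z$. The moduli map $\psi:V\to S_n$ is dominant, and:
\begin{equation}\label{key}
\text{each $p_i$ maps each fiber of $\psi$ injectively into a fiber of $\phi$.}
\end{equation}
Indeed, $\psi(x)=\psi(x')$ means that some isomorphism of the underlying curves carries $x_j$ to $x_j'$ for all $j$. In particular $\phi(x_i)=\phi(x_i')$. If moreover $x_i=x_i'$, this isomorphism is an automorphism fixing a rigid point, so $x=x'$.

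Thus $\psi$ has finite fibers. Let $Y$ be a smooth projective model of $S_n$. Resolving the graph of $X^n\dashrightarrow Y$ gives morphisms
$$\xymatrix{ & W\ar[dl]_{\rho_i}\ar[d]^{\mu}\ar[r]^{q} & Y\ar@{-->}[d]\\
X & X^n\ar[l]^{p_i}\ar@{-->}[r]_{\psi} & S_n}$$
with $W$ smooth and projective, $\mu$ birational, and $q$ surjective and generically finite. Call a prime divisor $E\subset W$ {\bf bad} if $\rho_i(E)\subset Z$ for {\it every} $i$. A bad divisor has multiplicity at least $n$ in $\sum_i\rho_i^*Z$.

\subsection{Ramification and Poles}

\begin{lemma}\label{ram}
Let $E\subset W$ be a prime divisor such that $q(E)$ is a divisor, and let $e$ be the ramification index of $q$ along $E$. Then $e\le d$, and $e=1$ unless $E$ is bad.
\end{lemma}

\begin{proof}
Let $W^\circ\subset W$ be a dense open set which $\mu$ embeds in $V$ and on which $\psi\mu$ factors through $q$. Near a general point $w\in E$, the map $q$ has the analytic form $(z,y)\mapsto(z^e,y)$. Since $q(W\setminus W^\circ)$ is a proper Zariski closed subset of $Y$, every neighborhood of $w$ contains $e$ distinct points of $W^\circ$ with the same image in $Y$.

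By (\ref{key}), each $\rho_i$ sends these to $e$ distinct points in one fiber of $\phi$. Hence $e\le d$. If $E$ is not bad, then $\rho_i(w)\notin Z$ for some $i$. Then $\phi$ is injective near $\rho_i(w)$, and so $e=1$.
\end{proof}

Consider the line bundle
$$\KK=\pi^*K_T+\sum_i p_i^*\omega$$
on $X^n$. Where $\pi$ is smooth, it is the bundle of forms of top degree. A local generator $\theta$ of $\KK$ therefore pulls back to a meromorphic form of top degree on an open subset of $W$. Let $a_E$ be the order of this form along a prime divisor $E$. It does not depend on the choice of $\theta$.

\begin{lemma}\label{pole}
We have $a_E\ge-1$, and $a_E\ge0$ unless $E$ is bad.
\end{lemma}

\begin{proof}
Let $w\in E$ be general. If $E$ is not bad, then $\pi$ is smooth at $\mu(w)$ by (a), so $\theta$ and its pullback are holomorphic.

For arbitrary $E$, note that near any point of $X$ the bundle $\omega$ has an analytic generator $du/u$ with $u$ holomorphic. At a smooth point of a fiber, take for $u$ a fiber coordinate that is nonzero at the point. At a node, $X$ has a local equation $uv=h$ with $h$ a function on $T$, and $du/u$ is the usual generator. So near $\mu(w)$ we may take
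$$\theta=dt_1\wedge\dots\wedge dt_k\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n},$$
where the $t_j$ are coordinates on $T$. Let $z$ be a local equation of $E$. At a general point of $E$ near $w$, each $u_i$ pulls back to a unit times a power of $z$. Hence $du_i/u_i$ pulls back to a holomorphic form plus a constant multiple of $dz/z$. As $dz\wedge dz=0$, the pullback of $\theta$ has at most a simple pole.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gt}]
By Lemma~\ref{big}, the class
$$L=n\omega+f^*K_T-d\cdot Z$$
is big on $X$ for all large $n$. Fix such an $n$. The $p_i$ are surjective, and together they embed $X^n$ in $X\times\dots\times X$. So the operation $\sum_i p_i^*$ preserves both effectivity and ampleness. It follows that $\sum_i p_i^*L$ is big on $X^n$, and that $\sum_i\rho_i^*L$ is big on $W$.

Let $K_Y$ be the divisor of a nonzero rational form $\eta$ of top degree on $Y$. Let $D$ be the divisor of $q^*\eta$ regarded as a rational section of $\mu^*\KK$, and put
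$$G=nD-d\sum_i\rho_i^*Z.$$
Then $G\sim\sum_i\rho_i^*L$, so $G$ is big.

Let $E$ and $e$ be as in Lemma~\ref{ram}. As a differential form on $W$, $q^*\eta$ has order $\ord_E(q^*K_Y)+e-1$ along $E$. Therefore
$$\ord_ED=\ord_E(q^*K_Y)+(e-1-a_E).$$
By Lemmas~\ref{ram} and~\ref{pole}, the last term is at most $0$ if $E$ is not bad, and at most $d$ if $E$ is bad. In the second case $\ord_E\sum_i\rho_i^*Z\ge n$. In both cases, then,
$$\ord_EG\le n\ord_E(q^*K_Y).$$
All other prime divisors of $W$ are killed by $q_*$, so
\begin{equation}\label{ineq}
q_*G\le n\deg(q)\,K_Y.
\end{equation}

Finally, let $A$ be an ample divisor on $Y$. Since $G$ is big, $mG-q^*A$ is linearly equivalent to an effective divisor for some $m>0$. Pushing forward and using (\ref{ineq}), we find that the same holds for $\deg(q)\,(mnK_Y-A)$. Thus $K_Y$ is big.
\end{proof}

\section{Boundedness, given Proposition~\ref{gt}}\label{arith}

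Our hypothesis is the following.

\begin{conjecture}[Strong Lang]\label{SLC}
Every variety $Y$ of general type over a number field $K_0$ has a proper Zariski closed subset $\Sigma$ such that $(Y\setminus\Sigma)(K)$ is finite for each finite extension $K$ of $K_0$.
\end{conjecture}

The assertion is birationally invariant, so it makes no difference whether $Y$ is required to be smooth or projective. Part (2) of the next theorem is the form in which the result is stated in \cite[\S4]{CHM2}.

\begin{theorem}\label{main}
Assume Conjecture~\ref{SLC}. For each $g\ge2$ there is an integer $N(g)$ such that the following hold for every number field $K$.
\begin{enumerate}
\item[(1)] Up to isomorphism over $K$, only finitely many smooth projective curves $C$ of genus $g$ over $K$ have $\#C(K)>N(g)$.
\item[(2)] If $\mathcal C\to B$ is a family over $\Q$ of pointed curves of genus $g$ without automorphisms, and $B\to M^*$ is finite, then only finitely many $b\in B(K)$ have $\#\mathcal C_b(K)>N(g)$.
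\end{enumerate}
\end{theorem}

\begin{proof}
Call a subset $S\subset M_g(\C)$ {\it uniform} if there is an $N$ such that, for every number field $K$, the curves $C$ over $K$ with $[C]\in S$ and $\#C(K)>N$ fall into finitely many $K$-isomorphism classes. A finite union of uniform sets is uniform. Part (1) says that $M_g(\C)$ is uniform.

If it is not, choose a minimal Zariski closed subset $S$ that is not uniform. By minimality, $S$ is irreducible and is the closure of its algebraic points. Hence it is defined over a number field $K_0$. We will find a dense open subset $U\subset S$ that is uniform. Since $S\setminus U$ is uniform by minimality, this will be a contradiction.

Choose $n$ so that $S_n$ is of general type, and let $\Sigma\subsetneq S_n$ be given by Conjecture~\ref{SLC}. With the notation of Subsection~\ref{fp}, the set $V'=V\setminus\psi^{-1}(\Sigma)$ is open and dense in $X^n$. Embed $X$ in $\PP^r$, and so $X^n$ in $(\PP^r)^n$. Choose a multihomogeneous polynomial $P$ that vanishes on $X^n\setminus V'$ but not on all of $X^n$. Let $m$ bound the degree of $P$ in each of the $n$ sets of variables, let $c$ be the degree of the curves $X_t\subset\PP^r$, and put $N=mc$. The open set $\{P\ne0\}\subset V'$ dominates $S$, so its image contains a dense open set $U\subset S$. Neither $N$ nor $U$ depends on a choice of $K$.

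Now let $C$ be a curve over a number field $K$ with $[C]\in U$ and $\#C(K)>N$. We can identify $C_\C$ with a fiber $X_t$ carrying a tuple $x=(x_1,\dots,x_n)$ with $P(x)\neq0$. As a form in $x_1$ alone, with the other entries held fixed, $P$ has at most $N$ zeros on $X_t$. So we can replace $x_1$ by a point of $C(K)$ and keep $P(x)\ne0$. Do the same with $x_2,\dots,x_n$ in turn.

The result is a tuple $x\in V'$ of $K$-rational points of $C$. The moduli point $\psi(x)$ of $(C;x_1,\dots,x_n)$ therefore lies in the finite set $(S_n\setminus\Sigma)(KK_0)$. Since $x_1\notin Z$ is rigid, Lemma~\ref{descent} shows that this point determines $C$ up to isomorphism over $K$. Hence $U$ is uniform, which proves (1).

For (2), each of the finitely many exceptional curves in (1) has finitely many $K$-points, by Faltings' theorem or by Conjecture~\ref{SLC} in dimension one. So the points $b$ in question have finitely many images in $M^*$, and $B\to M^*$ has finite fibers.
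\end{proof}

\section{Appendix: Proof of Lemma~\ref{big}}\label{app}

If $T$ is a point then $\omega$ is ample, so assume $\dim T>0$. On $T$, the class $12\lambda-\delta$ is big by (ii), because $T\to\overline S$ is generically finite. The class $\delta$ is effective on $T$, because the general fiber is smooth. Hence $\lambda=\det f_*\omega$ is big.

Put $s=g(g+1)/2$. Away from the nodes of the fibers, the Wronskians of local bases of $f_*\omega$ define a nonzero section of $s\omega-f^*\lambda$. The nodes have codimension at least two in $X$, which is a local complete intersection and is smooth elsewhere. So $X$ is normal, and the section extends to all of $X$.

Since $\omega$ is ample on the fibers, $\omega+f^*H$ is ample for some divisor $H$ on $T$. Choose $m>0$ such that the class $m\lambda-H$ is effective. Then
$$(1+ms)\,\omega=(\omega+f^*H)+f^*(m\lambda-H)+m\,(s\omega-f^*\lambda)$$
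is the sum of an ample class and two effective ones. \qed

\noindent Where an arXiv number is given, section and theorem numbers refer to the arXiv version.

\end{document}
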